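\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\uad}{u^{\alpha,\delta}}

\title{Resolution limits and convergence rates for Tikhonov regularization with non-convex sparsity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\ell^p$ penalties with $p<1$. The main result is that they reach the information-theoretic limit of spike deconvolution. Suppose that a spike train with complex amplitudes has density below one spike per cut-off wavelength, and that its spikes are at least $h$ wavelengths apart. Then $\ell^p$ minimization recovers it exactly and stably for all $p\le c/\log(1/h)$, where $c$ depends neither on the cut-off frequency nor on the number of spikes. The density bound and the order of the bound on $p$ are both optimal. Thus the resolution limit of the $\ell^p$ penalty is $e^{-\Theta(1/p)}$ wavelengths, compared with about one wavelength for $p=1$. For small noise level $\delta$, Tikhonov regularization finds the right number of spikes and converges at the rate $\delta$.

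For $p=0$ we show that, contrary to a conjecture of Lorenz, small mutual coherence does not imply regularization. Cumulative coherence below $1/2$ does imply it, and the constant $1/2$ is sharp.
\end{abstract}

\section{Introduction}

This paper is concerned with what is gained, and what may be lost, when the exponent of a sparsity constraint is taken below one. Let $K$ be a linear operator with values in a Hilbert space and let $g^\delta$ be data with $\norm{g^\delta-Ku^+}\le\delta$. The unknown $u^+$ is approximated by a minimizer $\uad$ of
\begin{equation}\label{eq:tik}
\Psi(u)=\norm{Ku-g^\delta}^2+\alpha\norm{u}_p^p,\qquad \norm{u}_p^p=\sum_x|u(x)|^p .
\end{equation}
For $p=0$ the penalty is the number of non-zero entries.

For $1\le p\le2$ convergence goes back to \cite{DDD}, and rates in norm were obtained in \cite{L,GHS}. Lorenz \cite{L} also gave examples for $p<1$. He asked how the operator and the basis have to interact in this range, and conjectured that small mutual coherence is enough for regularization. For $0<p<1$, convergence and, under injectivity assumptions, rates were proven soon afterwards \cite{BL,G,Za}. These results do not tell whether $p<1$ reconstructs more than $p=1$, which already has the rate $\delta$ for sparse solutions and injective operators \cite{FlG}. An advantage of small $p$ is known under restricted isometry conditions \cite{FL,Sun}. For smoothing operators on fine grids, however, these conditions lead to exponents which tend to zero as the number of non-zero entries grows.

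The basic test case is spike deconvolution, where $u^+$ is a sum of point masses on a circle and $K$ is the ideal low-pass filter. We measure distances in cut-off wavelengths. For $p=1$ recovery is guaranteed at separation $2$ \cite{CF}, and for large cut-off at separation $1.26$ \cite{F}. It fails for two opposite spikes at distance below $1/2$ \cite{DP}, and it can fail at separations tending to $1$ \cite{FD}. Clustered spikes can be recovered by convex programs if they are known to be positive \cite{MC}. The data themselves carry more information. The matrix pencil method works at separation above $1$ \cite{M}, and Donoho \cite{D} showed that identifiability is governed by the \emph{density} of the spikes instead of their separation, with critical density $1$. Experiments suggest that non-convex penalties use some of this information \cite{LYX}. We are not aware of a theorem to this effect which is uniform in the size of the problem.

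We show that $\ell^p$ penalties work all the way up to the critical density. If every interval of length $L$ contains at most $n<L$ spikes, and the separation is at least $h$, then every exponent
\[
0<p\le \frac{c_0(n,L)}{\log(1/h)}
\]
gives exact and stable recovery (Theorem~\ref{thm:main}). No source condition is assumed, the phases are arbitrary, and the competitors in the minimization are arbitrary discrete measures. Linear dual certificates are not available for $p<1$. In their place we count, at every amplitude level, how many true spikes can be hidden by a given number of false ones. Potential theory shows that this ratio is less than one below the critical density.

Section~\ref{sec:pre} provides the tools for this count. Section~\ref{sec:main} contains the recovery theorem and the convergence rate, and Section~\ref{sec:sharp} shows that the assumptions are sharp. Section~\ref{sec:zero} treats the coherence conjecture for $p=0$, and Section~\ref{sec:concl} concludes.

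\paragraph{Notation.}
In Sections~\ref{sec:pre}--\ref{sec:sharp} the integer $N\ge1$ is the cut-off frequency and $\TT=\R/N\Z$. By $\PP\subset L^2(\TT)$ we denote the span of the functions $e^{2\pi ijx/N}$, $|j|\le N$, so the shortest wavelength is $1$. The space $\ell^p(\TT)$ consists of all $u:\TT\to\CC$ with $\norm{u}_p<\infty$. Its elements are regarded as discrete measures, and $e_x$ is the unit spike at $x$. The operator $K:\ell^p(\TT)\to\PP$ is the $N$-th Fourier partial sum. Hence $\norm{Ke_x}^2=(2N+1)/N\le3$ and
\begin{equation}\label{eq:dual}
\sum_x\Phi(x)u(x)=\int_\TT\Phi\,Ku\,dx\qquad(\Phi\in\PP).
\end{equation}
Errors are measured in the Kantorovich--Rubinstein norm
\[
\norm{u}_{KR}=\sup\Bigl\{\Bigl|\sum_x\varphi(x)u(x)\Bigr|:\ \varphi\in C^1(\TT),\ |\varphi|\le1,\ |\varphi'|\le1\Bigr\}.
\]
Functions on $\TT$ are identified with periodic functions on $\R$, and $\tilde Z\subset\R$ is the periodic lift of $Z\subset\TT$. We write $|Z|$ for the cardinality of a finite set and $|\Omega|$ for the measure of an open set.

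\begin{definition}
Let $n\ge1$ be an integer, $L>0$ and $0<h\le1/2$. A set $T\subset\TT$ is \emph{$(n,L,h)$-sparse} if every interval $[x,x+L)$ contains at most $n$ points of $\tilde T$ and distinct points of $\tilde T$ have distance at least $h$.
\end{definition}

The letters $c,C$ denote positive constants which depend on $n$ and $L$ only and may change from line to line. Since $h\le1/2$, such constants can be absorbed into powers $h^{-C}$.

\section{Preliminary results}\label{sec:pre}

We begin with two standard properties of the Tikhonov functional.

\begin{lemma}\label{lem:exist}
For $0<p<1$ and $\alpha>0$ the functional $\Psi$ has a minimizer in $\ell^p(\TT)$. Every non-zero entry $a$ of a minimizer fulfills $|a|^{2-p}\ge\alpha p(1-p)/6$.
\end{lemma}
\begin{proof}
By truncation, the infimum may be taken over finite sums $u=\sum a_je_{x_j}$. If there are more than $4N+2$ terms, then $\sum\beta_ja_jKe_{x_j}=0$ for some real $\beta\neq0$. On the interval where all $1+s\beta_j\ge0$, the function $s\mapsto\sum(1+s\beta_j)^p|a_j|^p$ is concave and non-negative. So it is minimal at an endpoint, and one term can be removed without increasing $\Psi$. It remains to minimize the continuous and coercive function $\|\sum a_jKe_{x_j}-g^\delta\|^2+\alpha\sum|a_j|^p$ on $(\CC\times\TT)^{4N+2}$. Merging equal points $x_j$ does not increase its value.

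If a minimizer $u$ has the entry $a\ne0$ at $x$, the second derivative of $s\mapsto\Psi(u+sae_x)$ at $0$ is non-negative. This gives $6|a|^2\ge\alpha p(1-p)|a|^p$.
\end{proof}

We need H\"ormander's estimate for the $\bar\partial$-equation in one variable.

\begin{theorem}[{\cite[Theorem 4.4.2]{H}}]\label{thm:hor}
Let $\psi$ be subharmonic on $\CC$, let $t\in\CC$ and $\int_\CC|f|^2e^{-2\psi}<\infty$. Then there is $v\in L^2_{\rm loc}(\CC)$ with $\bar\partial v=f$ and
\[
\int_\CC|v|^2e^{-2\psi}(1+|z-t|^2)^{-2}\le\int_\CC|f|^2e^{-2\psi}.
\]
\end{theorem}

For the rest of this section let $n<L$ and let $T$ be $(n,L,h)$-sparse. The Poisson kernel $P(x)=b/(\pi(x^2+b^2))$ of width $b$ satisfies $|P'|\le P/b$. From this, and from splitting the line into intervals of length $L$, we get
\begin{equation}\label{eq:poisson}
P(x+s)\le e^{|s|/b}P(x),\qquad \sum_{t\in\tilde T}P(x-t)\le D:=\frac nL+\frac{2n}{\pi b}.
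\end{equation}
Because $n/L<1$, we can fix a large $b$ and a number $\gamma<2$ such that
\[
\theta:=\gamma/D-1-e^{1/b}>0 .
\]
Then we fix $M$ so large that
\[
\omega_0:=\int_{-M}^MP\,dx\qquad\text{satisfies}\qquad\rho:=\frac1{\omega_0(1+\theta)}<1 .
\]
All these numbers depend on $n$ and $L$ only.

The next lemma assigns to an arbitrary finite set $Z$ a region $\Omega$ in which $Z$ is too dense. Outside this region, prescribing zeros on $Z$ will cost only a power of $h$. The construction of $\Omega$ is the one behind Hopf's maximal ergodic lemma, see \cite{Ga}.

\begin{lemma}\label{lem:pot}
For every finite $Z\subset\TT$ there is an open set $\Omega\subset\TT$ such that $\omega=P*1_{\tilde\Omega}$ fulfills
\begin{equation}\label{eq:hopf}
\sum_{a\in Z}\omega(a)\ge\gamma|\Omega| .
\end{equation}
Moreover, unless $\Omega=\TT$, there is a subharmonic function $\psi$ on $\CC$ such that
\begin{enumerate}
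\item[(a)] $\psi(x+iy)\le\pi\gamma|y|$;
\item[(b)] $\psi(z)-\log|z-a|$ is bounded near each $a\in\tilde Z$;
\item[(c)] $\psi(z)\ge-C\log(1/h)$ if $\dist(z,\R\setminus\tilde\Omega)\le M+1$ and $\dist(z,\tilde Z)\ge h/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|Z|\ge\gamma N$ we take $\Omega=\TT$. Otherwise let $\zeta$ be the counting measure of $\tilde Z$. The smooth periodic function $f=P*\zeta-\gamma$ then has negative mean $\bar f$. By Fourier series there is a smooth periodic $W$ with $W-P*W=f-\bar f$. After adding a constant we have $W\ge0$, and hence $W\ge(f+P*W)_+$. The iteration $w_0=0$, $w_{j+1}=(f+P*w_j)_+$ is therefore increasing and bounded by $W$. Its limit solves
\[
w=(f+P*w)_+
\]
and is thus continuous. For $\Omega=\{w>0\}$ we obtain
\[
\sum_{a\in Z}\omega(a)-\gamma|\Omega|=\int_\Omega f=\int_\Omega(w-P*w)\ge\int_\TT w-\int_\TT P*w=0 .
\]

Put $\mu=\zeta+w\,dx$, so that $w=(P*\mu-\gamma)_+$. For $z=x+iy$ define
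\[
\psi(z)=\pi\gamma|y|-\int_\R G(z-s)\,d\mu(s),\qquad G(z)=\frac12\log\frac{x^2+(|y|+b)^2}{x^2+y^2}.
\]
We have $0\le G(z)\le(b^2+2b|y|)/(2x^2)$, and $G$ has only a logarithmic singularity. Hence $\psi$ is continuous off $\tilde Z$ and satisfies (a) and (b). The distribution $\Delta G/2\pi$ is the measure $P\,dx$ on the real axis minus the unit mass at $0$. Consequently
\[
\frac{\Delta\psi}{2\pi}=(\gamma-P*\mu)\,dx+\mu=\zeta+(\gamma-P*\mu)_+\,dx\ge0,
\]
and $\psi$ is subharmonic.

For (c) choose $x_0\in\R\setminus\tilde\Omega$ with $|z-x_0|\le M+1$. Since $w(x_0)=0$, we have $P*\mu(x_0)\le\gamma$ and so
\[
\int_\R\frac{d\mu(s)}{1+(s-x_0)^2}\le C .
\]
Let $I=[x_0-2M-4,x_0+2M+4]$. Outside $I$ we have $G(z-s)\le C/(1+(s-x_0)^2)$, so this part of the integral defining $\psi$ is at most $C$. The interval $I$ contains at most $C$ points of $\tilde Z$, and $w\le P*\mu\le C$ on $I$ by \eqref{eq:poisson}. As $G(z-s)\le\log(C/|z-s|)$ on $I$, the density $w$ contributes at most $C$ and the points contribute at most $C\log(1/h)$.
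\end{proof}

We call $t\in T$ \emph{hidden by $Z$} if $[t-M,t+M]\subset\tilde\Omega$. Few points are hidden, even if some points of $T$ are doubled.

\begin{lemma}\label{lem:count}
Let $B\subset T$, let points $t^*$ with $|t^*-t|\le1$ be given for $t\in B$, and let $A\subset\TT$ be finite. Then the set $E$ of points hidden by $Z=T\cup\{t^*:t\in B\}\cup A$ fulfills
\[
|E|\le C|A|\qquad\text{and}\qquad|E\setminus B|\le\rho|A| .
\]
\end{lemma}
\begin{proof}
Let $S=\sum_{t\in T}\omega(t)$ and $S'=\sum_{t\in T\setminus B}\omega(t)$. By \eqref{eq:poisson} we have $S\le D|\Omega|$ and $\omega(t^*)\le e^{1/b}\omega(t)$. Since $\omega\le1$, inequality \eqref{eq:hopf} gives
\[
\gamma S/D\le S+e^{1/b}(S-S')+|A| .
\]
Hence $\theta S+S'\le|A|$, which implies $S\le|A|/\theta$ and $S'\le|A|/(1+\theta)$. Every hidden point has $\omega(t)\ge\omega_0$, and both claims follow.
\end{proof}

Points which are not hidden can be separated from the rest of $Z$ by elements of $\PP$. Constructing interpolants from Theorem~\ref{thm:hor} with singular weights is a known technique, see \cite{BO}. We use the envelopes $H_t(x)=\sum_{j\in\Z}(1+|x+jN-t|)^{-2}$, which satisfy
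\begin{equation}\label{eq:env}
\sum_{t\in T}H_t\le C,\qquad\int_\TT H_t\,dx=2,\qquad H_t(x')\le4H_t(x)\ \text{ for }|x-x'|\le1 .
\end{equation}

\begin{lemma}\label{lem:int}
Let $t\in T$ not be hidden by $Z$, let $r\in\{h/8,3h/8\}$, and assume that no $a\in\tilde Z$ satisfies $r-h/8<|a-t|<r+h/8$. Let $q(z)=1$ or $q(z)=z-t$. Then there is $\Phi\in\PP$ which equals $q$ at the points $a\in Z$ with $|a-t|<r$, vanishes at all other points of $Z$, and fulfills
\[
|\Phi|+|\Phi'|\le h^{-C}H_t .
\]
\end{lemma}
\begin{proof}
Let $\varepsilon=\pi(2-\gamma)/4$ and
\[
V(z)=\Bigl(\frac{\sin\varepsilon(z-t)}{\varepsilon(z-t)}\Bigr)^4 .
\]
Then $|V(z)|\le C(1+|z-t|)^{-4}e^{4\varepsilon|y|}$, and $|V|\ge1/2$ for $|z-t|\le1/4$. Take a smooth cut-off $0\le\chi\le1$ with $|\nabla\chi|\le C/h$ which equals $1$ for $|z-t|\le r-h/16$ and $0$ for $|z-t|\ge r+h/16$.

The function $f=\bar\partial(\chi q/V)$ is supported in an annulus on which Lemma~\ref{lem:pot}(c) applies. So $\int|f|^2e^{-2\psi}\le h^{-C}$. With $v$ from Theorem~\ref{thm:hor}, the function $F=\chi q/V-v$ is entire. Near each $a\in\tilde Z$ the function $v$ is holomorphic, while $e^{-2\psi}$ is not integrable by (b). Hence $v(a)=0$. By (a),
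\[
\int_\CC|F|^2e^{-2\pi\gamma|y|}(1+|z-t|^2)^{-2}\le h^{-C},
\]
and the mean value inequality on unit discs gives $|F(z)|\le h^{-C}(1+|z-t|)^2e^{\pi\gamma|y|}$.

Thus $\varphi=VF$ agrees with $\chi q$ on $\tilde Z$ and satisfies
\[
|\varphi(z)|\le h^{-C}(1+|z-t|)^{-2}e^{2\pi|y|}.
\]
Cauchy's estimate gives a bound of the same form for $\varphi'$. By the Paley--Wiener theorem, $\int\varphi(x)e^{-2\pi i\xi x}dx=0$ for $|\xi|>1$. Therefore $\Phi=\sum_j\varphi(\cdot+jN)$ lies in $\PP$ and has the stated properties.
\end{proof}

\section{Regularization with $0<p<1$}\label{sec:main}

We have to compare the size of an error $\nu=u-u^+$ on $T$ with its size off $T$. A slightly shifted spike contributes equally to both and hardly changes the data. So the usual null space property with a constant below one cannot hold, and shifts must be treated separately.

Given $\nu\in\ell^p(\TT)$ and $t\in T$, let $t^*$ be a point of $\{x:0<|x-t|<h/4\}$ at which $|\nu|$ is maximal. Let $R$ be the complement of $T\cup\{t^*:t\in T\}$ in $\TT$. We define the mass and the dipole moment at $t$ by
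\[
m_t=\nu(t)+\nu(t^*),\qquad d_t=(t^*-t)\,\nu(t^*),
\]
and we put
\[
X=\sum_{x\in R}|\nu(x)|^p,\qquad Y=\sum_{t\in T}\bigl(|m_t|^p+|d_t|^p\bigr).
\]

\begin{lemma}\label{lem:key}
Let $n<L$. There is $c_0=c_0(n,L)>0$ with the following property. If $T$ is $(n,L,h)$-sparse with $k$ points and $0<p\le c_0/\log(1/h)$, then every $\nu\in\ell^p(\TT)$ fulfills
\begin{equation}\label{eq:key}
c\,(X+Y)\le\sum_{x\notin T}|\nu(x)|^p-\sum_{t\in T}|\nu(t)|^p+Ck^{1-p/2}\norm{K\nu}^p .
\end{equation}
If $\nu$ vanishes on $R$, then in addition
\begin{equation}\label{eq:l2}
\sum_{t\in T}\bigl(|m_t|^2+|d_t|^2\bigr)\le h^{-C}\norm{K\nu}^2 .
\end{equation}
\end{lemma}
\begin{proof}
We take $c_0$ so small that $p\le1/2$, and we abbreviate $\eta=k^{1-p/2}\norm{K\nu}^p$. For a level $\lambda>0$ let
\[
A_\lambda=\{x\in R:|\nu(x)|>\lambda\},\qquad
\tau_0(\lambda)=\min\bigl(k,\norm{K\nu}^2/\lambda^2\bigr),
\]
\[
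\tau_1(\lambda)=\frac1\lambda\sum_{x\in R\setminus A_\lambda}|\nu(x)|,\qquad
\tau_2(\lambda)=\frac1\lambda\sum_{t:\,|d_t|\le\lambda}|d_t| .
\]
We will integrate over $(0,\infty)$ against $d(\lambda^p)=p\lambda^{p-1}d\lambda$. Since $\int_a^\infty(a/\lambda)\,d(\lambda^p)=pa^p/(1-p)$, we have
\begin{equation}\label{eq:layers}
\begin{aligned}
\int|A_\lambda|\,d(\lambda^p)&=X,&\qquad\int\tau_1\,d(\lambda^p)&\le2pX,\\
\int\tau_0\,d(\lambda^p)&\le2\eta,&\int\tau_2\,d(\lambda^p)&\le2pY .
\end{aligned}
\end{equation}

\emph{Step 1: A rough bound for masses and dipole moments.}
Apply Lemma~\ref{lem:count} with $B=T$ and $A=A_\lambda$. Discard all $t\in T$ which are hidden or have a point of $A_\lambda$ at distance less than $h/2$. At most $C|A_\lambda|$ points are discarded. For each remaining $t$, Lemma~\ref{lem:int} applies with $r=3h/8$ and $q=1$. It gives $\Phi_t\in\PP$ for which, by \eqref{eq:dual},
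\[
m_t=a_t-b_t,\qquad a_t=\int_\TT\Phi_t\,K\nu\,dx,\qquad b_t=\sum_{x\in R\setminus A_\lambda}\Phi_t(x)\nu(x).
\]
By \eqref{eq:env} and the Cauchy--Schwarz inequality there is $\Lambda=h^{-C}\ge1$ such that, summing over the remaining $t$,
\begin{equation}\label{eq:ab}
\sum|a_t|^2\le\Lambda^2\norm{K\nu}^2,\qquad\sum|b_t|\le\Lambda\lambda\,\tau_1(\lambda).
\end{equation}
Put $Q=2\Lambda$. If $|m_t|>Q\lambda$, then $t$ was discarded, or $|a_t|>\Lambda\lambda$, or $|b_t|>\Lambda\lambda$. Hence
\[
\bigl|\{t:|m_t|>Q\lambda\}\bigr|\le C|A_\lambda|+\tau_0(\lambda)+\tau_1(\lambda).
\]
The choice $q(z)=z-t$ gives the same statements for $d_t$. Integration yields $Q^{-p}Y\le C(X+\eta)$. Since $p\log Q\le Cc_0$, we have $Q^p\le2$ for small $c_0$, and so
\begin{equation}\label{eq:Y}
Y\le C(X+\eta).
\end{equation}
If $\nu$ vanishes on $R$, nothing is discarded and $b_t=0$. Then \eqref{eq:ab} proves \eqref{eq:l2}.

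\emph{Step 2: A count with the constant $\rho$.}
Now apply Lemma~\ref{lem:count} with $B=\{t:|\nu(t^*)|>\lambda\}$ and $A=A_\lambda$. At most $\rho|A_\lambda|$ points of $T\setminus B$ are hidden. Let $t\in T\setminus B$ be not hidden. By the maximality of $|\nu(t^*)|$, the set $Z$ has no point $a$ with $0<|a-t|<h/4$. So Lemma~\ref{lem:int} with $r=h/8$ gives $\Phi_t\in\PP$ with $\Phi_t(t)=1$ and $\Phi_t=0$ on $Z\setminus\{t\}$. Again $m_t=a_t-b_t$ with $a_t=\int\Phi_tK\nu\,dx$, where now
\[
b_t=\sum_{x\in R\setminus A_\lambda}\Phi_t(x)\nu(x)+\sum_{s\in T\setminus B}\bigl(\Phi_t(s^*)-\Phi_t(s)\bigr)\nu(s^*).
\]
The terms of the second sum are bounded by $4h^{-C}H_t(s)|d_s|$, and $|d_s|\le\lambda$ for $s\notin B$. Hence \eqref{eq:ab} holds with $\tau_1+\tau_2$ in place of $\tau_1$; we choose $\Lambda$ large enough for both steps. It follows that
\[
\bigl|\{t:|\nu(t^*)|\le\lambda<|m_t|/Q\}\bigr|\le\rho|A_\lambda|+\tau_0(\lambda)+\tau_1(\lambda)+\tau_2(\lambda).
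\]
Integration and \eqref{eq:layers} give
\begin{equation}\label{eq:sharp}
\sum_{t\in T}\bigl(Q^{-p}|m_t|^p-|\nu(t^*)|^p\bigr)_+\le\rho X+2p(X+Y)+2\eta .
\end{equation}

\emph{Step 3: Conclusion.}
For $m,a\ge0$ we have
\[
(m+a)^p-a^p\le(Q^{-p}m^p-a^p)_++\bigl((1+1/Q)^p-Q^{-p}\bigr)m^p .
\]
For $a\le m/Q$ this follows from $m+a\le(1+1/Q)m$. For larger $a$ it holds because the left hand side decreases in $a$. The factor in front of the last $m^p$ is at most $p(1+\log Q)$. With $|\nu(t)|\le|m_t|+|\nu(t^*)|$ and \eqref{eq:sharp} we obtain
\[
\sum_{t\in T}|\nu(t)|^p-\sum_{t\in T}|\nu(t^*)|^p\le\rho X+p(3+\log Q)(X+Y)+2\eta .
\]
Here $p(3+\log Q)\le Cc_0$. By \eqref{eq:Y}, the right hand side is at most $\frac{1+\rho}2X+C\eta$ if $c_0$ is small enough. Since $\sum_{x\notin T}|\nu(x)|^p=X+\sum_t|\nu(t^*)|^p$, this means
\[
\frac{1-\rho}2X\le\sum_{x\notin T}|\nu(x)|^p-\sum_{t\in T}|\nu(t)|^p+C\eta .
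\]
A second use of \eqref{eq:Y} proves \eqref{eq:key}.
\end{proof}

The main result now follows.

\begin{theorem}\label{thm:main}
Let $n<L$, $0<h\le1/2$ and $0<p\le c_0(n,L)/\log(1/h)$. Let $N$ be arbitrary and let $u^+$ be supported on an $(n,L,h)$-sparse set with $k$ points. Then all $u\in\ell^p(\TT)$ fulfill
\begin{equation}\label{eq:vsc}
c\norm{u-u^+}_{KR}^p\le\norm{u}_p^p-\norm{u^+}_p^p+Ck^{1-p/2}\norm{K(u-u^+)}^p ,
\end{equation}
where $c$ and $C$ depend on $n$ and $L$ only. In particular, $u^+$ is the unique minimizer of $\norm{u}_p$ subject to $Ku=Ku^+$.
\end{theorem}
\begin{proof}
Let $\nu=u-u^+$. Subadditivity of $|\cdot|^p$ gives
\begin{equation}\label{eq:sub}
\sum_{x\notin T}|\nu(x)|^p-\sum_{t\in T}|\nu(t)|^p\le\norm{u}_p^p-\norm{u^+}_p^p .
\end{equation}
Moreover, $\norm{\nu}_{KR}\le\sum_{x\in R}|\nu(x)|+\sum_t(|m_t|+|d_t|)\le(X+Y)^{1/p}$. The claim follows from \eqref{eq:key}.
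\end{proof}

The case $n=1$, $L=1+\epsilon$, $h=1/2$ reads as follows on the circle of length one.

\begin{corollary}
For every $\epsilon>0$ there is $p_\epsilon>0$ such that, for all $0<p\le p_\epsilon$ and all $N\ge1+\epsilon$, every spike train on $\R/\Z$ with separation at least $(1+\epsilon)/N$ is recovered by $\ell^p$ minimization from its Fourier coefficients of order $|j|\le N$.
\end{corollary}

Inequality \eqref{eq:vsc} gives stability at every noise level. For small noise, Tikhonov regularization does better: it produces no spurious spikes, and the factor depending on $k$ disappears.

\begin{theorem}\label{thm:rate}
Under the assumptions of Theorem~\ref{thm:main} let $u^+=\sum_{t\in T}c_te_t$ with all $c_t\ne0$. Choose $\alpha=\alpha(\delta)$ such that $\alpha\to0$ and $\delta^{2-p}/\alpha\to0$. Then, for sufficiently small $\delta$, every minimizer of \eqref{eq:tik} has exactly $k$ spikes, $\uad=\sum_{t\in T}\hat c_te_{\hat t}$, and
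\[
\Bigl(\sum_{t\in T}|\hat c_t-c_t|^2+|\hat c_t|^2|\hat t-t|^2\Bigr)^{1/2}\le h^{-C}\delta+\bigO(\alpha).
\]
The threshold for $\delta$ and the constant in $\bigO(\alpha)$ may depend on $u^+$ and $p$. For $\alpha=\delta^{5/4}$ the error is at most $(h^{-C}+o(1))\delta$ with $C=C(n,L)$.
\end{theorem}
\begin{proof}
Let $\nu=\uad-u^+$ and $\xi=\norm{K\uad-g^\delta}$. Comparison with $u^+$ gives
\begin{equation}\label{eq:min}
\xi^2+\alpha\bigl(\norm{\uad}_p^p-\norm{u^+}_p^p\bigr)\le\delta^2 .
\end{equation}
Hence $K\nu\to0$ and $\limsup\norm{\uad}_p\le\norm{u^+}_p$. By \eqref{eq:key} and \eqref{eq:sub}, $X+Y\to0$. In particular $\uad(t)+\uad(t^*)\to c_t$. Since $|a|^p+|a'|^p>|a+a'|^p$ unless $aa'=0$, the smaller of these two entries tends to zero. Let $\hat t\in\{t,t^*\}$ carry the larger one, and call this entry $\hat c_t$. Then $\hat c_t\to c_t$, and $\uad=v+r$ with $v=\sum\hat c_te_{\hat t}$, disjoint supports, and $\norm{r}_p\to0$.

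Denote by $\mathcal E$ the error to be estimated. Inequality \eqref{eq:l2}, applied to $v-u^+$, gives
\begin{equation}\label{eq:E}
\mathcal E\le h^{-C}\bigl(\xi+\delta+2\norm{r}_1\bigr).
\end{equation}
As $|\cdot|^p$ is Lipschitz near each $c_t$, there is $\beta>0$, independent of $\delta$, such that
\[
\norm{\uad}_p^p-\norm{u^+}_p^p\ge\norm{r}_p^p-2\beta\bigl(\xi+\delta+\norm{r}_1\bigr).
\]
Because $\norm{r}_1\le\norm{r}_p\to0$, we have $2\beta\norm{r}_1\le\frac12\norm{r}_p^p$ for small $\delta$. Inserting this into \eqref{eq:min} and completing the square, we get
\[
(\xi-\alpha\beta)^2+\tfrac\alpha2\norm{r}_p^p\le(\delta+\alpha\beta)^2 .
\]
The right hand side is $o(\alpha^{2/(2-p)})$. If $r\neq0$, then Lemma~\ref{lem:exist} bounds $\alpha\norm{r}_p^p$ from below by a fixed multiple of $\alpha^{2/(2-p)}$. Thus $r=0$ for small $\delta$. Finally $\xi\le\delta+2\alpha\beta$, and \eqref{eq:E} gives the claim.
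\end{proof}

\begin{remark}[Source conditions and injectivity]
The rate for $p=1$ in \cite{L} rests on a source condition and on injectivity of $K$ on all finite supports. Here $K$ has finite rank, so the latter fails. Inequality \eqref{eq:vsc} plays the role of a variational source condition, but it is derived from the geometry of the support alone.
\end{remark}

\begin{remark}[Grids and other kernels]
Inequality \eqref{eq:vsc} applies in particular to sequences on any grid containing $T$, although the mutual coherence tends to one as the grid is refined. It also carries over, with $C\kappa^{-p}$ in place of $C$, to every convolution operator whose Fourier multiplier has modulus at least $\kappa$ for $|j|\le N$.
\end{remark}

\begin{remark}[The results of Donoho \cite{D}]
The stability estimates in \cite{D} compare two measures which are both known to be sparse. The same holds for the sharp powers of $h$ in \cite{BGY}, which we have not tried to match. In Theorem~\ref{thm:main} nothing is assumed about the support of $u$. This is why Lemma~\ref{lem:pot} has to deal with arbitrary sets $Z$.
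\end{remark}

\section{The limits of $0<p<1$}\label{sec:sharp}

The critical density and the order of the bound on $p$ in Theorem~\ref{thm:main} cannot be improved. The first of the following examples is classical.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item Let $n>L$. For all large $N$ there are two different measures with $(n,L,1/2)$-sparse supports and the same data. Hence no method recovers both.
\item Let $2\le n<L$, let $J=\lceil L\rceil$ and let $N$ be a multiple of $J$. If $p\le1$ and
\[
p\log(1/h)>\log\bigl(\pi(2J+1)\bigr),
\]
then some $u^+$ with $(n,L,h)$-sparse support does not minimize $\norm{u}_p$ subject to $Ku=Ku^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Take $N+1$ equidistant unit spikes. Their spacing $N/(N+1)$ is at least $L/n$ for large $N$. Their Fourier coefficients vanish for $0<|j|\le N$, so all translates have the same data.

2. Let $u^+$ be the $J$-periodic repetition of $e_h-e_0$. For $J$-periodic measures the data involve only the frequencies $j/J$, $|j|\le J$. The Lagrange basis for these frequencies at the nodes $x_l=lJ/(2J+1)$, $0\le l\le2J$, is
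\[
D_l(x)=\frac1{2J+1}\sum_{|j|\le J}e^{2\pi ij(x-x_l)/J}.
\]
Hence the $J$-periodic repetition $u$ of $\sum_l(D_l(h)-D_l(0))e_{x_l}$ satisfies $Ku=Ku^+$. Since $|D_l'|\le2\pi$, its penalty per period is at most $2\pi(2J+1)h^p<2$. The penalty of $u^+$ per period is $2$.
\end{proof}

Thus, for fixed $2\le n<L$ and small $p$, the infimal separation which the $\ell^p$ penalty resolves for all $N$ lies between $e^{-C/p}$ and $e^{-c/p}$.

\section{Regularization with $p=0$?}\label{sec:zero}

We have seen that small coherence is not necessary for $p<1$. We now ask whether it is sufficient for $p=0$, as conjectured in the last section of \cite{L}. As there, $K$ is a bounded operator from the real space $\ell^2$ into a Hilbert space. Let $\sigma_j=\norm{Ke_j}>0$ and
\[
\Gamma_{jl}=\frac{\langle Ke_j,Ke_l\rangle}{\sigma_j\sigma_l},\qquad\kappa=\sup_j\sum_{l\ne j}|\Gamma_{jl}| .
\]
The mutual coherence is $\sup_{j\ne l}|\Gamma_{jl}|$, and $\kappa$ is the cumulative coherence. The bound $\kappa<1/2$ is familiar from Tropp's analysis of greedy algorithms \cite{T}.

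With $x=(\sigma_ju_j)$ and $Ue_j=Ke_j/\sigma_j$, the functional \eqref{eq:tik} becomes
\[
\norm{Ux-g^\delta}^2+\alpha\,|\{j:x_j\ne0\}| ,
\]
and $U^*U=\Gamma$. If $\norm{\Gamma-I}<1$, this is coercive and weakly lower semicontinuous on $\ell^2$, so finitely supported minimizers $\hat x$ exist. Let $z=U^*(g^\delta-U\hat x)$. Varying one coordinate gives the known conditions (cf.\ \cite{BD})
\begin{equation}\label{eq:hard}
z_j=0\ \text{ and }\ |\hat x_j|\ge\sqrt\alpha\quad\text{if }\hat x_j\ne0,\qquad|z_j|\le\sqrt\alpha\quad\text{if }\hat x_j=0 .
\end{equation}

\subsection{Cumulative coherence below $1/2$ suffices}

\begin{theorem}
Let $p=0$, $\kappa<1/2$, $u^+\in\ell^2$ and $\delta\le(1/2-\kappa)\sqrt\alpha$. Then minimizers exist, and each of them fulfills
\[
|\uad_j-u^+_j|\le\min\Bigl(\frac{|u^+_j|}{1-2\kappa},\ \frac{3\sqrt\alpha}{\sigma_j}\Bigr)\qquad\text{for all }j .
\]
In particular, $\uad\to u^+$ in $\ell^2$ as $\alpha\to0$.
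\end{theorem}
\begin{proof}
Existence follows from $\norm{\Gamma-I}\le\kappa$. Let $x^+=(\sigma_ju_j^+)$ and $y=\hat x-x^+$. Then $|(\Gamma y)_j+z_j|\le\delta$, and hence $|y_j|\le|z_j|+\delta+\kappa\norm{y}_\infty$. By \eqref{eq:hard},
\[
\norm{y}_\infty\le\frac{\sqrt\alpha+\delta}{1-\kappa}\le3\sqrt\alpha .
\]
If $\hat x_j=0$, then $|y_j|=|x_j^+|$. Otherwise $z_j=0$ and $\sqrt\alpha\le|x_j^+|+|y_j|$, so that
\[
|y_j|\le\frac{\delta+\kappa\sqrt\alpha}{1-\kappa}\le\frac{\sqrt\alpha}{2(1-\kappa)}\le\frac{|x^+_j|+|y_j|}{2(1-\kappa)} .
\]
In both cases $|y_j|\le|x^+_j|/(1-2\kappa)$. Division by $\sigma_j$ gives the estimate, and dominated convergence gives the last claim.
\end{proof}

\subsection{Small mutual coherence does not suffice}

\begin{theorem}
Let $p=0$ and $0<\epsilon<1/2$. There are a compact injective operator $K$ with $\kappa\le1/2+\epsilon$ and $\norm{\Gamma-I}\le\epsilon$, and an exponentially decaying $u^+$, such that all minimizers $u^{\alpha,0}$ for the exact data $Ku^+$ satisfy
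\[
\norm{u^{\alpha,0}}\to\infty\qquad\text{as }\alpha\to0 .
\]
In particular, the mutual coherence is at most $\epsilon$ and the method is not a regularization.
\end{theorem}
\begin{proof}
We first build a finite block. Fix $\beta\in(1/2,1/2+\epsilon)$. Since $\beta/(1-\beta)>1$, there is a depth $J$ with $\tau:=\beta+\dots+\beta^J>1$. Take the rooted tree of depth $J$ in which every vertex other than a leaf has $s$ children. Its adjacency matrix $\mathcal A$ has norm at most $2\sqrt s$. Put $\Gamma_0=I-(\beta/s)\mathcal A$ and $\tau_1=(1-2/\sqrt s)^{-1}$. We choose $s$ so large that
\[
\beta(1+1/s)\le1/2+\epsilon,\qquad2/\sqrt s\le\epsilon,\qquad\tau_1<\tau^2,\qquad s\ge\beta/(1-\beta).
\]

Let $x$ vanish at the root and equal $1+\beta+\dots+\beta^{J-l}$ at depth $l\ge1$. Then $y=\Gamma_0x$ equals $-\tau$ at the root and lies in $[0,1]$ at all other vertices. The minimum of $\|\Gamma_0^{1/2}(x'-x)\|^2$ over all $x'$ supported in a set $S$ is smaller than the value at $x'=0$ by
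\[
y_S^{\top}\bigl((\Gamma_0)_{SS}\bigr)^{-1}y_S .
\]
This gain is at most $\tau_1|S|$ if $S$ avoids the root, and it equals $\tau^2$ if $S$ is the root alone. Hence, for $\tau_1<\alpha<\tau^2$, every minimizer is non-zero at the root.

Choose $q<1$ with $q^4\tau^2>\tau_1$. Let $K$ be the direct sum of the blocks $\Gamma_0^{1/2}\Sigma_i$, $i\ge0$, where $\Sigma_i$ is diagonal with entry $q^{3i}$ at the root and $q^i$ elsewhere. Then $K$ is compact and injective, and $\Gamma$ is a direct sum of copies of $\Gamma_0$. Let $u^+=q^ix$ on the $i$-th block, so that $\Sigma_iu^+=q^{2i}x$ there.

The functional splits over the blocks, and every $\alpha<\tau^2$ lies in one of the intervals $(\tau_1q^{4i},\tau^2q^{4i})$. For this $i$, every minimizer is non-zero at the root of the $i$-th block. By \eqref{eq:hard}, this entry of $u^{\alpha,0}$ has modulus at least $\sqrt\alpha\,q^{-3i}\ge q^{-i}$. Since $i\to\infty$ as $\alpha\to0$, the claim follows.
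\end{proof}

\section{Conclusions}\label{sec:concl}

For spike deconvolution, a fixed positive exponent recovers all spike trains of a given subcritical density and a given separation, however many spikes there are. The critical density is the one beyond which no method can succeed, and the resolvable distance decreases exponentially in $1/p$. Tikhonov regularization then converges at the rate $\delta$, with an asymptotic constant that does not depend on the size of the problem.

Mutual coherence turns out not to describe the interplay of operator and basis for $p<1$. It may be arbitrarily close to one while recovery succeeds, and arbitrarily small while the method with $p=0$ diverges. For $p=0$ the cumulative coherence gives a valid criterion with the sharp constant $1/2$.

All statements concern global minimizers, and we make no claim about computing them. The borderline cases $n=L$ and $\kappa=1/2$ remain open. So does deconvolution in several dimensions, since Lemma~\ref{lem:pot} relies on potential theory in one complex variable.

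\begin{thebibliography}{99}

\bibitem{BGY} D.~Batenkov, G.~Goldman, and Y.~Yomdin. Super-resolution of near-colliding point sources. \emph{Inf. Inference}, 10:515--572, 2021.

\bibitem{BO} B.~Berndtsson and J.~Ortega-Cerd\`a. On interpolation and sampling in Hilbert spaces of analytic functions. \emph{J. Reine Angew. Math.}, 464:109--128, 1995.

\bibitem{BD} T.~Blumensath and M.~E. Davies. Iterative thresholding for sparse approximations. \emph{J. Fourier Anal. Appl.}, 14:629--654, 2008.

\bibitem{BL} K.~Bredies and D.~A. Lorenz. Regularization with non-convex separable constraints. \emph{Inverse Problems}, 25:085011, 2009.

\bibitem{CF} E.~J. Cand\`es and C.~Fernandez-Granda. Towards a mathematical theory of super-resolution. \emph{Comm. Pure Appl. Math.}, 67:906--956, 2014.

\bibitem{DDD} I.~Daubechies, M.~Defrise, and C.~De~Mol. An iterative thresholding algorithm for linear inverse problems with a sparsity constraint. \emph{Comm. Pure Appl. Math.}, 57:1413--1457, 2004.

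\bibitem{D} D.~L. Donoho. Superresolution via sparsity constraints. \emph{SIAM J. Math. Anal.}, 23:1309--1331, 1992.

\bibitem{DP} V.~Duval and G.~Peyr\'e. Exact support recovery for sparse spikes deconvolution. \emph{Found. Comput. Math.}, 15:1315--1355, 2015.

\bibitem{F} C.~Fernandez-Granda. Super-resolution of point sources via convex programming. \emph{Inf. Inference}, 5:251--303, 2016.

\bibitem{FD} M.~Ferreira Da~Costa and W.~Dai. A tight converse to the spectral resolution limit via convex programming. arXiv:1801.04761, 2018.

\bibitem{FlG} J.~Flemming and D.~Gerth. Injectivity and weak*-to-weak continuity suffice for convergence rates in $\ell^1$-regularization. \emph{J. Inverse Ill-Posed Probl.}, 26:85--94, 2018.

\bibitem{FL} S.~Foucart and M.-J. Lai. Sparsest solutions of underdetermined linear systems via $\ell_q$-minimization for $0<q\le1$. \emph{Appl. Comput. Harmon. Anal.}, 26:395--407, 2009.

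\bibitem{Ga} A.~M. Garsia. A simple proof of E.~Hopf's maximal ergodic theorem. \emph{J. Math. Mech.}, 14:381--382, 1965.

\bibitem{G} M.~Grasmair. Well-posedness and convergence rates for sparse regularization with sublinear $\ell^q$ penalty term. \emph{Inverse Probl. Imaging}, 3:383--387, 2009.

\bibitem{GHS} M.~Grasmair, M.~Haltmeier, and O.~Scherzer. Sparse regularization with $\ell^q$ penalty term. \emph{Inverse Problems}, 24:055020, 2008.

\bibitem{H} L.~H\"ormander. \emph{An Introduction to Complex Analysis in Several Variables}. North-Holland, third edition, 1990.

\bibitem{L} D.~A. Lorenz. Convergence rates and source conditions for Tikhonov regularization with sparsity constraints. \emph{J. Inverse Ill-Posed Probl.}, 16:463--478, 2008.

\bibitem{LYX} Y.~Lou, P.~Yin, and J.~Xin. Point source super-resolution via non-convex $L_1$ based methods. \emph{J. Sci. Comput.}, 68:1082--1100, 2016.

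\bibitem{M} A.~Moitra. Super-resolution, extremal functions and the condition number of Vandermonde matrices. In \emph{Proc. 47th ACM Symposium on Theory of Computing}, pages 821--830, 2015.

\bibitem{MC} V.~I. Morgenshtern and E.~J. Cand\`es. Super-resolution of positive sources: the discrete setup. \emph{SIAM J. Imaging Sci.}, 9:412--444, 2016.

\bibitem{Sun} Q.~Sun. Recovery of sparsest signals via $\ell^q$-minimization. \emph{Appl. Comput. Harmon. Anal.}, 32:329--341, 2012.

\bibitem{T} J.~A. Tropp. Greed is good: algorithmic results for sparse approximation. \emph{IEEE Trans. Inform. Theory}, 50:2231--2242, 2004.

\bibitem{Za} C.~A. Zarzer. On Tikhonov regularization with non-convex sparsity constraints. \emph{Inverse Problems}, 25:025006, 2009.

\end{thebibliography}

\end{document}
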